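\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title{Inscribed polyhedra and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 52B10, 52C26, 14G05. Secondary: 11G35, 14E05.}
\keywords{inscribable polyhedron, rational realization, circle pattern, variety of general type}

\begin{abstract}
Twelve circles that meet in rational points according to the edges of an icosahedron determine a rational point on a certain $30$-dimensional variety. We prove that this variety is of general type. We also show that the combinatorial type of an inscribed polyhedron can force twelve of its faces to avoid any given proper subvariety. The Bombieri--Lang conjecture therefore implies that some convex polyhedron can be inscribed in a sphere, but not with rational vertices.
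\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\mathcal P$ be a convex polyhedron in $\bR^3$. A \textit{realization} of $\mathcal P$ is a convex polyhedron of the same combinatorial type, and $\mathcal P$ is \textit{inscribable} if some realization has all of its vertices on the unit sphere. By Steinitz's theorem, some realization has rational vertices. The question studied here is whether an inscribable polyhedron always has a realization with both properties. Our answer is negative, subject to the Bombieri--Lang conjecture.

\begin{theorem}\label{thm:intro1}
Assume the Bombieri--Lang conjecture. For every number field $k\subset\bR$ there is an inscribable polyhedron that has no realization with vertices in $k^3$ lying on a common ellipsoid.
\end{theorem}

Earlier results in dimension three point the other way. Rivin showed that the inscribed realizations of $\mathcal P$ are parametrized by a convex set of dihedral angles \cite{rivin} (see \cite{padrol} for a survey). Simplicial polyhedra can be made rational by perturbing their vertices along the sphere \cite[Section 2.2]{firsching}. The dodecahedron is already much harder, but Goucher found a rational inscribed realization, and work of Blok and Madore led to an infinite family \cite{goucher}. The closest negative result is due to Adiprasito, Padrol, and Theran, who construct inscribed polytopes of high dimension that cannot be realized over a given number field \cite{apt}. Their proof rests on Mn\"ev's universality theorem, which has no analogue for polyhedra in $\bR^3$.

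After the preliminaries of Section \ref{sec:2}, Definition \ref{def:X} introduces a variety $X$ over $\bQ$. It records twelve circles, indexed by the vertices of an icosahedron, together with the square roots needed to intersect the thirty adjacent pairs. The goal of Section \ref{sec:3} is the following.

\begin{theorem}\label{thm:intro2}
The variety $X$ is of general type.
\end{theorem}

The difficulty is that the obvious models of $X$ are very singular. We do not resolve them. Instead, each Hamiltonian cycle of the icosahedron supplies coordinates in which a natural volume form is easy to estimate, and we average the estimates.

Theorem \ref{thm:intro2} does not rule out rational realizations, since a variety of general type can have many rational points on a subvariety. In Section \ref{sec:4} we add vertices near the point where two faces meet so as to trap the angle between them, in every inscribed realization, between prescribed bounds. This lets a combinatorial type steer clear of any given subvariety (Theorem \ref{thm:force}). Section \ref{sec:5} draws the arithmetic conclusion.

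\begin{theorem}\label{thm:intro3}
Let $k\subset\bR$ be a number field. If every inscribable polyhedron has a realization with vertices in $k^3$ lying on an ellipsoid, then $X(k)$ is Zariski dense in $X$.
\end{theorem}

Theorems \ref{thm:intro2} and \ref{thm:intro3} are unconditional. Theorem \ref{thm:intro1} needs the Bombieri--Lang conjecture for the single variety $X$, and we do not prove that case. The conjecture was put to similar use in the Erd\H{o}s--Ulam problem by Tao \cite{tao} and Shaffaf \cite{shaffaf}. A proof of it has recently been claimed, and it is quoted as a theorem in \cite[Theorem 2.1 and Corollary 2.2]{rds}. We have not checked that proof, so we keep the conjecture as a hypothesis. If the proof is correct, Theorem \ref{thm:intro1} holds outright.

\section{Background}\label{sec:2}

We identify the unit sphere with $\widehat{\bC}$, and \textit{disc} means open round disc. Put $\langle x,y\rangle=x_1y_1+x_2y_2+x_3y_3-x_4y_4$. Each disc $f$ is the set of points $p$ on the sphere with $\langle(p,1),n_f\rangle>0$, for a unique $n_f\in\bR^4$ with $\langle n_f,n_f\rangle=1$. When the circles $\partial f$ and $\partial g$ meet, their \textit{angle} $\theta(f,g)\in[0,\pi]$ is given by
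$$\cos\theta(f,g)=-\langle n_f,n_g\rangle.$$
If a common point is moved to $\infty$, then $f$ and $g$ become half-planes whose inward normals are $\pi-\theta(f,g)$ apart. For $0<\theta(f,g)<\pi$, the complement of $f\cup g$ is then a wedge of angle $\theta(f,g)$.

The faces of a polyhedron inscribed in the unit sphere correspond to the discs that contain no vertex and have at least three vertices on their boundary. We use the same letter for a face and its disc. If the edge $e$ lies on the faces $f$ and $g$, let $\gamma(e)=\pi-\theta(f,g)\in(0,\pi)$. When a vertex $u$ is moved to $\infty$, the faces at $u$ become, in cyclic order, the half-planes outside the sides of a convex polygon. The exterior angles of that polygon are the numbers $\gamma(e)$, so
\begin{equation}\label{eq:vertex}
\sum_{e\ni u}\gamma(e)=2\pi.
\end{equation}

The next lemma is a form of the necessary conditions in \cite{rivin}.

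\begin{lemma}\label{lem:three}
Let $f$, $g$, and $h$ be distinct faces of an inscribed polyhedron.
\begin{enumerate}[\upshape(a)]
\item If they have a common vertex, then $\theta(f,g)+\theta(f,h)+\theta(g,h)\geq\pi$.
\item If there are vertices $u_1$ on $g$ and $h$, $u_2$ on $f$ and $h$, and $u_3$ on $f$ and $g$ that do not all lie on one face, then $\theta(f,g)+\theta(f,h)+\theta(g,h)\leq\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the pairwise angles between three normals in a plane sum to at most $2\pi$.

For (b), put $u_3=\infty$, so that $h$ is bounded. We claim $\partial h$ misses the open set $f\cap g$. That set is empty if $\theta(f,g)=0$. Otherwise the vertices lie in a wedge with some apex $o$, and $u_1,u_2\neq o$ lie on its two sides. The line $u_1u_2$ bounds no face, so some vertex lies in the triangle $ou_1u_2$ and off that line. By convexity of $h$, this forces $o\notin h$. But a point of $\partial h\cap f\cap g$ would form, with $u_1$ and $u_2$, a triangle that has $o$ in its interior. The claim follows.

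So the arcs $\partial h\cap f$ and $\partial h\cap g$ are disjoint. They subtend angles $2\theta(f,h)$ and $2\theta(g,h)$, and their midpoints are $\pi-\theta(f,g)$ apart. This gives (b). (If an arc is empty, use its midpoint instead. That point is $u_1$ or $u_2$, which lies in neither $f$ nor $g$.)
\end{proof}

A geometrically integral variety of dimension $d$ is \textit{of general type} if, on a smooth projective model over $\bC$, there are $d$ algebraically independent ratios of regular $m$-canonical forms for some $m$. The \textit{Bombieri--Lang conjecture} \cite{lang} says that if such a variety is defined over a number field $k$, then its $k$-points are not Zariski dense.

Let $F$ be the function field of a smooth complex variety of dimension $d$, and let $w$ be the order of vanishing along a prime divisor. Extend $w$ to a $\bQ$-valued valuation of the algebraic closure $\overline F$. Choose a uniformizer $t\in F$ and units $y_2,\dots,y_d\in F$ with algebraically independent residues. Any differential form $\eta$ over $\overline F$ can be expanded in wedge products of $dt/t,dy_2,\dots,dy_d$, and we let $A(\eta)$ be the least valuation of a coefficient. Clearly $A(\phi\eta)=w(\phi)+A(\eta)$ and $A(\eta\wedge\eta')\geq A(\eta)+A(\eta')$. If $\eta$ is a $d$-form and $\eta^{\otimes m}$ is defined over $F$, then $\eta^{\otimes m}$ has order $m(A(\eta)-1)$ along the divisor.

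\begin{lemma}\label{lem:log}
We have $A(d\phi)\geq w(\phi)$ for all $\phi\in\overline F$. If $\phi_1,\dots,\phi_l\in\overline F$ have nonnegative valuation and algebraically dependent residues, then $A(d\phi_1\wedge\dots\wedge d\phi_l)>0$.
\end{lemma}

\begin{proof}
Expand $\phi$ as a Puiseux series in $t$ with coefficients algebraic over $\bC(y_2,\dots,y_d)$. The derivations $t\,\partial/\partial t$ and $\partial/\partial y_i$ act term by term, so they do not lower its valuation.

For the second claim, take a nonzero polynomial $G$ of least degree such that $\psi=G(\phi_1,\dots,\phi_l)$ has positive valuation. By minimality some partial derivative of $G$, say the first, takes a unit value at $(\phi_1,\dots,\phi_l)$. Our form is then a unit times $d\psi\wedge d\phi_2\wedge\dots\wedge d\phi_l$, and the first claim applies.
\end{proof}

\section{The variety of twelve circles}\label{sec:3}

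Let $I$ be the graph of the icosahedron, with vertices $1,\dots,12$ and edge set $E$. It is a $5$-connected triangulation of the sphere with $30$ edges. Its automorphism group is transitive on edges and on pairs of vertices at distance two.

Let $S=\{n\in\bC^4:\langle n,n\rangle=1\}$. For $(n_1,\dots,n_{12})\in S^{12}$ put
$$x_{ij}=\langle n_i,n_j\rangle,\qquad s_{ij}=\sqrt{1-x_{ij}^2},\qquad \tau_{ij}=\frac{s_{ij}}{x_{ij}},\qquad\delta_{abcd}=\det(n_a,n_b,n_c,n_d).$$
We write $x_e$, $s_e$, and $\tau_e$ when $e=ij\in E$.

\begin{definition}\label{def:X}
Let $\widetilde S$ be the cover of $\{\prod_{e\in E}x_e\neq0\}\subset S^{12}$ obtained by adjoining $s_e$ for each $e\in E$. Define $X$ to be the Zariski closure of the image of $\widetilde S$ under the functions
\begin{equation}\label{eq:gens}
x_{ij}^2,\qquad x_{ij}x_{jl}x_{li},\qquad\tau_e\tau_{e'},\qquad\tau_e\,\delta_{1234}\,x_{12}x_{34},
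\end{equation}
where $1\leq i,j,l\leq12$ and $e,e'\in E$.
\end{definition}

\subsection{First properties}
The \textit{regular configuration} consists of twelve equal discs centered at the vertices of a regular icosahedron, with adjacent discs tangent. It has $x_e=-1$ for all $e\in E$.

\begin{lemma}\label{lem:sub}
The map $(x_e)_{e\in E}:S^{12}\to\bC^{30}$ is a submersion at the regular configuration.
\end{lemma}

\begin{proof}
If not, there is a symmetric matrix $(\lambda_{ij})$, supported on $E$ and the diagonal and nonzero on some edge, with $\sum_j\lambda_{ij}n_j=0$ for each $i$. Here $n_i=(v_i,\rho)$, where $\rho\neq0$ and the $v_i$ are the vertices of a regular icosahedron. The last coordinate gives $\sum_j\lambda_{ij}=0$, and so $\sum_j\lambda_{ij}(v_j-v_i)=0$ for each $i$. But by Dehn's rigidity theorem \cite{dehn}, the edges of a convex simplicial polyhedron carry no nonzero weights with this property.
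\end{proof}

\begin{corollary}
The variety $X$ is defined over $\bQ$ and is geometrically integral of dimension $30$. The functions $x_e^2$ form a transcendence basis of its function field.
\end{corollary}

\begin{proof}
The functions $1+x_e$ are part of a local coordinate system at the regular configuration. So they are algebraically independent, and no nonempty product of distinct $1-x_e^2$ is a square in $\bC(S^{12})$. Hence $\widetilde S$ is geometrically integral, and so is $X$. Finally, every function in (\ref{eq:gens}) is algebraic over the thirty functions $x_{ij}$ with $i\leq3$ and $i<j$.
\end{proof}

For the rest of this section let $F=\bC(X)$ and $L=F(x_e,\tau_e:e\in E)$. Thus $L$ is obtained from $F$ by adjoining square roots. It contains every $x_{ij}$, because $I$ is connected and $x_{ij}x_{jl}x_{li}\in F$. It then contains $\delta_{1234}$, and also every $\delta_{abcd}$, since $\delta_{1234}\delta_{abcd}$ is a polynomial in the $x_{ij}$. Moreover $-\delta_{abcd}^2$ is a Gram determinant, which is a sum of products of the $x_{ij}$ around cycles. So $\delta_{abcd}^2\in F$.

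We will need two facts about $I$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}[\upshape(a)]
\item For distinct $e,e'\in E$, some Hamiltonian cycle contains $e'$ but not $e$.
\item If $i$ and $j$ are at distance one or two, they are joined by three paths whose interiors are nonempty and partition the other ten vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two vertices of a $4$-connected planar graph are joined by a Hamiltonian path \cite{thomassen}. Applying this to the ends of $e'$ in $I-e$ gives (a).

For (b), name the vertices $N,u_0,\dots,u_4,l_0,\dots,l_4,N'$. The $u_i$ form the cycle around $N$, the $l_i$ form the cycle around $N'$, and $u_i$ is adjacent to $l_i$ and $l_{i+1}$. Take the cycle $u_0u_1u_2u_3u_4l_4l_3l_2l_1N'l_0u_0$ together with the path $u_0Nu_4$ or $u_0Nu_2$. This handles one pair at each distance, which is enough by symmetry.
\end{proof}

\subsection{A volume form}
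For distinct $a,b,c,j$ let $\sigma_j^{abc}=dx_{aj}\wedge dx_{bj}\wedge dx_{cj}/\delta_{abcj}$. Define nonzero $30$-forms over $L$ by
\begin{equation}\label{eq:omega}
\Omega=dx_{12}\wedge dx_{13}\wedge dx_{23}\wedge\bigwedge_{j=4}^{12}\sigma_j^{123}\qquad\text{and}\qquad\omega=\frac{\Omega}{\prod_{e\in E}s_e}.
\end{equation}
An automorphism of $L/F$ changes each $x_{ij}$, $s_e$, and $\delta_{abcd}$ at most by a sign. So $\omega^{\otimes2}$ is defined over $F$.

\begin{lemma}\label{lem:order}
Up to sign, $\Omega$ is unchanged if the twelve indices are put in any order and each $\sigma_j^{123}$ is replaced by $\sigma_j^{abc}$, where $a$, $b$, and $c$ are any indices that precede $j$.
\end{lemma}

\begin{proof}
Hold the vectors preceding $n_j$ fixed. The Jacobian of $x_{aj}$, $x_{bj}$, $x_{cj}$, and $\langle n_j,n_j\rangle/2$ with respect to $n_j\in\bC^4$ is $\pm\delta_{abcj}$. So up to sign, $\sigma_j^{abc}$ restricts to the same volume form on $S$ for every choice of $a,b,c$. Two choices therefore agree, up to sign, modulo differentials of inner products among the preceding vectors. The product of the preceding factors is a form of top degree in those inner products, so the choice does not affect the full product.

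It follows that the product depends only on the set of the first three indices. To compare $\{a,b,c\}$ with $\{a,b,d\}$, put these four indices first. Both products then begin with the wedge of all six differentials $dx_{ab},\dots,dx_{cd}$ divided by $\pm\delta_{abcd}$. Any two triples are linked by such exchanges.
\end{proof}

A \textit{2-tree} is a graph built from a triangle by repeatedly joining a new vertex to both ends of an existing edge. Let $T$ be a 2-tree on $\{1,\dots,12\}$, not necessarily contained in $I$. It has $21$ edges, and we let $m_{ij}$ be the number of its triangles that contain the edge $ij$.

Each time a vertex $j$ is joined to an edge $ab$, choose an existing triangle $abc$. Let $G_{abc}$ be the Gram determinant of $n_a,n_b,n_c$, and let $y$ be the minor of the Gram matrix with rows $a,b,c$ and columns $a,b,j$. The Desnanot--Jacobi identity reads $y^2-G_{abc}G_{abj}=s_{ab}^2\delta_{abcj}^2$. Thus $z_j=y+s_{ab}\delta_{abcj}$ satisfies
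\begin{equation}\label{eq:z}
z_j^2-2yz_j+G_{abc}G_{abj}=0.
\end{equation}
The nine functions $z_j$ are complex versions of the bending coordinates of Jeffrey--Weitsman \cite{jw} and Kapovich--Millson \cite{km}.

\begin{proposition}\label{prop:tree}
For every such $T$,
$$\Omega=\pm\bigwedge_{ij\in T}\frac{dx_{ij}}{s_{ij}^{m_{ij}-1}}\wedge\bigwedge_j\frac{dz_j}{z_j}.$$
\end{proposition}

\begin{proof}
Work modulo the differentials of $x_{ab}$, $x_{ac}$, $x_{bc}$, $x_{aj}$, and $x_{bj}$. Then $dy\equiv s_{ab}^2\,dx_{cj}$, and (\ref{eq:z}) gives $dz_j/z_j\equiv dy/(z_j-y)\equiv s_{ab}\,dx_{cj}/\delta_{abcj}$. Now use Lemma \ref{lem:order} with the order in which $T$ was built. The factor $\sigma_j^{abc}$ may be replaced by $s_{ab}^{-1}\,dx_{aj}\wedge dx_{bj}\wedge dz_j/z_j$, and the number of vertices joined to $ab$ is $m_{ab}-1$.
\end{proof}

\subsection{General type}
Fix a smooth projective model of $F$ and a prime divisor on it, with $w$ and $A$ as in Section \ref{sec:2}.

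\begin{notation}
For $i\neq j$ let
$$p_{ij}=\max(w(s_{ij}^2),0),\qquad q_{ij}=\max(-w(x_{ij}^2),0),\qquad r_{ij}=\max(w(x_{ij}^2),0).$$
Let $P$, $Q$, and $R$ be the sums of $p_e$, $q_e$, and $r_e$ over $e\in E$.
\end{notation}

These integers measure how fast two circles become tangent, infinitely distant, or orthogonal. For each pair at most one of the three is nonzero. Dropping subscripts, we have $w(x^2)=r-q$, $w(s^2)=p-q$, and $w(\tau^2)=p-r$. In particular,
\begin{equation}\label{eq:shift}
A(\omega)=A(\Omega)-\frac{P-Q}{2}.
\end{equation}

\begin{lemma}\label{lem:bounds}
\begin{enumerate}[\upshape(a)]
\item If $C$ is a Hamiltonian cycle of $I$, then $A(\Omega)\geq\sum_{e\in C}(p_e-q_e/2)$.
\item If $i$ and $j$ are at distance one or two and $q_e=0$ for every edge $e\neq ij$ of $I$, then $A(\Omega)\geq q_{ij}/2$.
\item We have $A(\omega)\geq(P+6Q+7R)/20$.
\end{enumerate}
\end{lemma}

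\begin{proof}
Lemma \ref{lem:log} applied to $x$, $x-1$, and $x+1$ gives $A(dx)\geq p+(r-q)/2$. It also gives $A(dz_j/z_j)\geq0$. So by Proposition \ref{prop:tree}, every 2-tree $T$ satisfies
\begin{equation}\label{eq:tree}
A(\Omega)\geq\frac12\sum_{ij\in T}\big((3-m_{ij})p_{ij}+(m_{ij}-2)q_{ij}+r_{ij}\big).
\end{equation}
Terms with $m_{ij}=2$ or $3$ are nonnegative.

Each side of a Hamiltonian cycle $C$ is a triangulated $12$-gon. Let $T_C$ consist of $C$ and the nine edges of $I$ on one side. This is a 2-tree with $m=1$ on $C$ and $m=2$ on the other nine edges, which proves (a).

For (b), close each path from Lemma \ref{lem:graph}(b) with the segment $ij$, and triangulate the three resulting polygons in any way. The union is a 2-tree with $m_{ij}=3$, with $m=2$ on the diagonals, and with $m=1$ on the paths. The paths consist of edges of $I$ other than $ij$, so (\ref{eq:tree}) gives the claim.

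For (c), average (\ref{eq:tree}) over the images of one $T_C$ under the automorphisms of $I$. A given edge has $m=1$ with frequency $12/30$ and $m=2$ with frequency $9/30$. Hence $A(\Omega)\geq(11P-4Q+7R)/20$. Now use (\ref{eq:shift}).
\end{proof}

Part (c) gives no positive bound when $P=Q=R=0$, so that case is treated separately.

\begin{lemma}\label{lem:zero}
We have $A(\omega)>0$.
\end{lemma}

\begin{proof}
We may assume $P=Q=R=0$. Then every $x_e$ and $s_e$ is a unit, and $A(\omega)=A(\Omega)$. By Lemma \ref{lem:bounds}(b) we may also assume $w(x_{ij})\geq0$ whenever $i$ and $j$ are at distance two. Apply Proposition \ref{prop:tree} to some $T_C$, whose triangles are faces of $I$.

Suppose $w(G_{abc})>0$ for one of these triangles. Then the residues of $x_{ab}$, $x_{ac}$, and $x_{bc}$ are algebraically dependent, so $A(dx_{ab}\wedge dx_{ac}\wedge dx_{bc})>0$ by Lemma \ref{lem:log}. All other factors of $\Omega$ have $A\geq0$.

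Otherwise the constant term of (\ref{eq:z}) is a unit. We also have $w(y)\geq0$, because $c$ and $j$ are at distance at most two. So each $z_j$ is a unit, and $\Omega$ is a unit times the wedge of the differentials of thirty units. The residue field has transcendence degree $29$, so Lemma \ref{lem:log} applies again.
\end{proof}

\begin{proposition}\label{prop:regular}
We have $A(\omega)\geq1$. If $A(\omega)=1$ and $Q>0$, then $P>Q$.
\end{proposition}

\begin{proof}
Since $\tau_e\tau_{e'}\in F$, the integers $w(\tau_e^2)=p_e-r_e$ all have the same parity. If they are odd, then $P+R\geq30$, and Lemma \ref{lem:bounds}(c) gives $A(\omega)\geq3/2$. So assume every $p_e$ and $r_e$ is even.

The product of the $x_e$ around any cycle of $I$ lies in $F$. Hence the edges with $w(x_e^2)=r_e-q_e$ odd meet every cycle an even number of times, which means they form a cut. If the cut is nonempty it has at least five edges. Then $Q\geq5$, and again $A(\omega)\geq3/2$. So assume every $q_e$ is even too.

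Now $L$ is generated over $F$ by square roots of elements of even valuation, so $w(L^\times)=\bZ$. Thus $A(\omega)$ is an integer, and it is at least $1$ by Lemma \ref{lem:zero}.

Suppose $A(\omega)=1$ and $Q>0$. Lemma \ref{lem:bounds}(c) forces $Q=2$, so $q_e\neq0$ for exactly one edge $e$. If $P=0$, then Lemma \ref{lem:bounds}(b) and (\ref{eq:shift}) give $A(\omega)\geq2$. If $P=2$, then $p_{e'}=2$ for one edge $e'\neq e$. Take a Hamiltonian cycle that contains $e'$ but not $e$. Lemma \ref{lem:bounds}(a) and (\ref{eq:shift}) again give $A(\omega)\geq2$. Both cases are excluded, so $P\geq4$.
\end{proof}

\begin{theorem}\label{thm:general}
The variety $X$ is of general type.
\end{theorem}

\begin{proof}
Only finitely many prime divisors of our model have $Q>0$. Let $m$ be an integer larger than all of these values of $Q$, and consider the pluricanonical form $\Xi=\omega^{\otimes2m}\prod_{e\in E}s_e^2$ over $F$. Its order along a divisor is
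$$2m(A(\omega)-1)+P-Q.$$
Since $2A(\omega)$ is an integer, Proposition \ref{prop:regular} shows that this order is nonnegative, and positive whenever $Q>0$. So $\Xi$ is regular and vanishes along every pole of every $x_e^2$. For large $l$ the forms $x_e^2\,\Xi^{\otimes l}$ are therefore regular. Their ratios to $\Xi^{\otimes l}$ are a transcendence basis of $F$.
\end{proof}

\section{Relation to inscribed polyhedra}\label{sec:4}

\subsection{Patterns}
We build polyhedra by drawing only the faces that matter and letting the convex hull supply the rest.

\begin{definition}
A \textit{pattern} is a finite set of at least two points, called vertices, together with a finite set of discs that contain no vertex and of which some two have crossing boundaries. It is \textit{full} if each boundary circle passes through at least three vertices. A \textit{corner} is a vertex that lies on exactly two of the circles, which cross there. Its angle is the angle between those two discs.

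An \textit{extension} of a pattern is a pattern that contains its vertices and discs. A \textit{model} of a pattern is an inscribed polyhedron together with a combinatorial equivalence to the convex hull of the vertices of some full extension.
\end{definition}

Each disc of a pattern names a face in every model, and a model of an extension is a model of the original pattern. We say that a property can be achieved by a \textit{local extension} at a vertex $u$ if, for every neighborhood of $u$, it holds in some extension whose new vertices and closed new discs lie in that neighborhood and whose new circles each pass through at least three vertices.

Local extensions will be drawn as follows. Suppose $\partial g$ and $\partial h$ cross at $u$. Put $u=\infty$, so that the other vertices lie in a wedge with apex $o$. We draw new vertices in the wedge away from $o$, and new discs that contain no new vertex and whose closures miss $o$. Then we shrink the old pattern toward $o$ by a dilation. This preserves $g$ and $h$. It brings the other old vertices, and the old discs whose boundaries miss $u$, as close to $o$ as we like. So these do not meet the new vertices and discs, which in the original coordinate lie as close to $u$ as we like.

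The first construction remembers that one face at a vertex lies between two others. It applies the angle count of Steinitz's non-inscribability proof \cite{steinitz} to a cube with one vertex removed.

\begin{lemma}\label{lem:between}
Let $u$ be a vertex on exactly three circles $\partial f$, $\partial g$, and $\partial h$. Suppose the inward normals of $g$ and $h$ at $u$ are linearly independent, and that of $f$ is a combination of them with positive coefficients. Then a local extension at $u$ puts two new vertices on each of $\partial g$ and $\partial h$ and makes
$$\theta(f,g)+\theta(f,h)>\pi$$
hold in every model.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.45,font=\footnotesize]
\draw (0.35,-1.439)--(-2.142,0)--(0.35,1.439);
\draw (-0.4,-1.4)--(1.3,0.3);
\draw (-0.4,1.4)--(1.3,-0.3);
\draw (0.5,0) circle (0.5);
\draw (-0.075,-0.575) circle (0.58);
\draw (-0.075,0.575) circle (0.58);
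\foreach \p in {(1,0),(0,0),(-0.15,0),(0.5,0.5),(0.5,-0.5),(-0.15,1.15),(-0.15,-1.15),(-0.5355,0.9275),(-0.5355,-0.9275)} \fill \p circle (0.03);
\node[left] at (-2.142,0) {$o$};
\node at (1.22,0) {$v_0$}; \node at (0.17,0) {$v_3$}; \node at (-0.48,0) {$v_3'$};
\node at (-0.13,-1.33) {$v_1$}; \node at (-0.13,1.33) {$v_2$};
\node at (-0.7,-1.03) {$v_1'$}; \node at (-0.7,1.05) {$v_2'$};
\node at (0.66,-0.63) {$b_1$}; \node at (0.66,0.63) {$b_2$};
\node at (-1.5,-0.65) {$g$}; \node at (-1.5,0.65) {$h$};
\begin{scope}[xshift=2.2cm,yshift=-0.1cm]
\draw (2.8,0)--(0,0)--(2.1,1.47);
\draw (1.144,-0.312) circle (0.911);
\draw (2.35,-0.962)--(1.47,1.456);
\foreach \p in {(2,0),(0.621,0.435),(1.594,1.116)} \fill \p circle (0.03);
\node[left] at (0,0) {$o$}; \node[above right] at (2,0) {$u$};
\node[above left] at (0.621,0.435) {$v$}; \node[right] at (1.62,1.05) {$v'$};
\node at (0.1,-0.6) {$f$}; \node at (0.7,1) {$f'$};
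\node at (1.15,-0.5) {$g$}; \node at (2.4,0.6) {$h$};
\end{scope}
\end{tikzpicture}
\caption{The extensions in Lemma \ref{lem:between} (left) and Lemma \ref{lem:rules}(a) (right). The vertex being extended is at $\infty$.}\label{fig:1}
\end{figure}

\begin{proof}
Put $u=\infty$ and fix a small $t>0$. Let
$$v_0=1,\qquad v_1=-t-(1+t)i,\qquad v_3=0,\qquad v_3'=-t,\qquad b_1=\frac{1-i}{2},$$
and let $v_2$ and $b_2$ be the complex conjugates of $v_1$ and $b_1$. Position the wedge so that it is symmetric about the real axis, its apex $o$ is to the left of $-t$, and its sides $\partial g$ and $\partial h$ pass through $v_1$ and $v_2$ (Figure \ref{fig:1}). For $j=1,2$ let $v_j'$ be the foot of the perpendicular from $0$ to the line $ov_j$. It lies strictly between $o$ and $v_j$ when $t$ is small. These nine points are the new vertices.

There are five new discs. For $j=1,2$ let $h_j$ be the half-plane that misses $o$ and is bounded by the line through $v_j$, $b_j$, and $v_0$. For $j=0,1,2$ let $d_j$ be the disc with diameter $v_3v_j$. By Thales' theorem, $\partial d_0$ passes through $b_1$ and $b_2$, while $\partial d_j$ passes through $b_j$, $v_j'$, and $v_3'$ for $j=1,2$.

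Let us check that this gives an extension. The new vertices lie in the convex quadrilateral $ov_1v_0v_2$, so they avoid $g$, $h$, $h_1$, and $h_2$. The disc $d_0$ lies in the right half-plane, where all new vertices are on $\partial d_0$. The new vertices below the real axis are on $\partial d_1$. Those above it are on $\partial d_2$, and hence outside $d_1$, because the real axis is the radical axis of the two circles. On the real axis, the closure of $d_1$ is $[-t,0]$. So $d_1$ contains no new vertex, and by symmetry neither does $d_2$. No closed new disc contains $o$. Finally, as the old pattern shrinks, $f$ tends to a half-plane whose closure meets the wedge only at $o$, by the hypothesis on normals. So $f$ eventually misses the new vertices.

Three of our circles pass through each $v_j$, and each two of the three share a second vertex:
$$\begin{array}{c|c|c}
\text{vertex}&\text{discs}&\text{second vertices}\\\hline
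v_0&h_1,\ h_2,\ d_0&u,\ b_1,\ b_2\\
v_1&g,\ h_1,\ d_1&u,\ b_1,\ v_1'\\
v_2&h,\ h_2,\ d_2&u,\ b_2,\ v_2'\\
v_3&d_0,\ d_1,\ d_2&b_1,\ b_2,\ v_3'
\end{array}$$
Two faces with two common vertices share an edge. So in any model $v_j$ has degree three, with the neighbors listed. Add (\ref{eq:vertex}) over $v_0,\dots,v_3$ to get $8\pi$. The six edges that end at $b_1$ or $b_2$ contribute at most $4\pi$, by (\ref{eq:vertex}) again. The three edges $v_jv_j'$ contribute less than $3\pi$. Therefore
$$\gamma(uv_1)+\gamma(uv_0)+\gamma(uv_2)>\pi.$$
The faces $g,h_1,h_2,h$ are consecutive at $u$, and this sum is the angle through which their normals turn. So the normals turn by less than $\pi$ on the way from $h$ back to $g$, which passes through $f$. That is, $(\pi-\theta(f,h))+(\pi-\theta(f,g))<\pi$.
\end{proof}

\subsection{Trapping an angle}

\begin{definition}\label{def:enforce}
We call $\alpha$ an \textit{enforceable upper bound} if the following holds for every pattern and every corner $c$ of angle less than $\alpha$, with discs $f$ and $f'$. A local extension at $c$ makes $\theta(f,f')\leq\alpha$ hold in every model and leaves $c$ a corner.

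We call $\beta$ an \textit{enforceable lower bound} if, whenever the angle at $c$ is greater than $\beta$, a local extension at $c$ makes $\theta(f,f')\geq\beta$ hold in every model. Here $c$ need not remain a corner.
\end{definition}

\begin{lemma}\label{lem:rules}
Let $\beta\in[0,\pi)$ be an enforceable lower bound, and let $\alpha,\alpha'\in(0,\pi/2]$ be enforceable upper bounds.
\begin{enumerate}[\upshape(a)]
\item From $\beta$ we obtain the enforceable upper bound $(\pi-\beta)/2$.
\item From $\alpha$ we obtain the enforceable lower bound $\pi-\alpha$.
\item From $\alpha$ and $\alpha'$ we obtain the enforceable lower bound $\pi-\alpha-\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case put the corner $c$ at $\infty$. Its discs $f$ and $f'$ leave a wedge with apex $o$ and angle $\theta$. When several local extensions are made in turn, their neighborhoods are taken small enough that they contain no other vertex.

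(a) Here $2\theta+\beta<\pi$. So there are points $u\in\partial f$ and $v^*\in\partial f'$ on the sides of the wedge such that the triangle $ouv^*$ has angle greater than $\theta$ at $u$ and greater than $\beta$ at $v^*$. The first condition gives $|v^*-u|<|v^*-o|$. Hence there is a disc $g$, inscribed in the angle at $v^*$, that touches one side at $u$ and the other at a point $v$ strictly between $o$ and $v^*$. Its closure meets $\partial f'$ only at $v$.

Take the half-plane beyond the line $uv^*$. Turn its inward normal at $u$ slightly toward that of $f$, and replace it by a very large bounded disc $h$ with $u\in\partial h$ and the same normal there. The closure of $h$ misses $o$ and $v$. The circle $\partial h$ crosses $\partial f'$ at a point $v'$ near $v^*$, and $\theta(f',h)>\beta$. Add the discs $g$ and $h$, the vertices $u$, $v$, and $v'$, and one more vertex far out in the wedge.

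Now $u$ satisfies the hypothesis of Lemma \ref{lem:between}, and $v'$ is a corner. Apply that lemma at $u$, which also gives $g$ and $h$ enough vertices. Then enforce the lower bound $\beta$ at $v'$. No new circle passes through $c$, so it is still a corner. Each of the lines $uv$ and $uv'$ separates the old vertices near $o$ from the distant vertex. So neither $\{c,u,v\}$ nor $\{c,u,v'\}$ lies on a face. By Lemma \ref{lem:three}(b), every model satisfies
$$\theta(f,f')+\theta(f,g)\leq\pi\qquad\text{and}\qquad\theta(f,f')+\theta(f,h)+\beta\leq\pi.$$
Adding these and using $\theta(f,g)+\theta(f,h)>\pi$ gives $2\theta(f,f')<\pi-\beta$.

(b) Here $\pi-\theta<\alpha$. Add a vertex $u\neq o$ on the side $\partial f$ of the wedge. Add a half-plane $h$ whose closure misses $o$, with $u\in\partial h$ and $\pi-\theta<\theta(f,h)<\alpha$. The normals of $f'$, $f$, and $h$ turn in one direction by $\pi-\theta$ and then by $\pi-\theta(f,h)$, for a total less than $\pi$. So Lemma \ref{lem:between} applies at $c$ and gives $\theta(f,f')+\theta(f,h)>\pi$ in every model. Now enforce the upper bound $\alpha$ at the corner $u$.

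(c) Here $\pi-\theta<\alpha+\alpha'$. Add vertices $u\in\partial f$ and $u'\in\partial f'$ on the sides of the wedge so that the triangle $ouu'$ has angle less than $\alpha$ at $u$ and less than $\alpha'$ at $u'$. Add the half-plane $h$ beyond the line $uu'$, whose boundary passes through $u$, $u'$, and $c$. Enforce $\alpha$ at $u$ and $\alpha'$ at $u'$, and apply Lemma \ref{lem:three}(a) to $f$, $f'$, and $h$.
\end{proof}

\begin{proposition}\label{prop:dyadic}
For every integer $l\geq1$, the number $\pi/2^l$ is both an enforceable upper bound and an enforceable lower bound.
\end{proposition}

\begin{proof}
The lower bound $0$ needs no extension, so Lemma \ref{lem:rules}(a) gives the upper bound $\pi/2$. Applying (b) and then (a) turns an upper bound $\alpha$ into $\alpha/2$.

Part (b) gives the lower bound $\pi/2$. Applying (a), and then (c) with $\alpha'=\pi/2$, turns a lower bound $\beta$ into $\beta/2$.
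\end{proof}

\begin{theorem}\label{thm:force}
Let $\Psi$ be a nonzero complex polynomial in variables $t_e$, $e\in E$. There is an inscribable polyhedron with faces $f_1,\dots,f_{12}$ such that $f_i$ and $f_j$ share a vertex whenever $ij\in E$, and such that in every inscribed realization the angles $\theta_{ij}=\theta(f_i,f_j)$ satisfy
$$0<\theta_e<\pi/2\ \text{ for all }e\in E\qquad\text{and}\qquad\Psi\big((\sin^2\theta_e)_{e\in E}\big)\neq0.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sub} and the real implicit function theorem, there is $\varepsilon\in(0,\pi/2)$ such that any choice of angles $\theta_e\in(0,\varepsilon)$ is attained by twelve discs close to the regular configuration. We take them close enough that no point lies in three of the closed discs.

We claim there are numbers $\beta_e<\alpha_e<\varepsilon$, all of the form $\pi/2^l$, such that $\Psi$ has no zero on the box $\prod_e[\sin^2\beta_e,\sin^2\alpha_e]$. This follows by induction on the number of variables. If $t_e$ is the last variable, write $\Psi=t_e^m(\Psi_1+t_e\Psi_2)$, where $\Psi_1\neq0$ does not involve $t_e$. Choose a box for $\Psi_1$. By compactness $|\Psi_1|$ has a positive minimum there, so any small enough $\alpha_e$ works, with $\beta_e=\alpha_e/2$.

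Take twelve discs as above with $\beta_e<\theta_e<\alpha_e$. For each $e\in E$, make one crossing point of the two circles a vertex. This is a full pattern with thirty corners. At each corner enforce the upper bound $\alpha_e$ and then the lower bound $\beta_e$, using Proposition \ref{prop:dyadic} and neighborhoods that miss the other corners. The result is a full pattern. Every inscribed realization of its convex hull is a model, and so has $\beta_e\leq\theta_e\leq\alpha_e$ for all $e$.
\end{proof}

\section{Relation to rational points}\label{sec:5}

Fix a number field $k\subset\bR$. An affine map takes any ellipsoid to the unit sphere, so the vectors $n_f$ and the angles $\theta(f,g)$ make sense for a polyhedron inscribed in an ellipsoid.

Martin shows that two circles in one of his arrangements over an imaginary quadratic field $K$ meet in $K\cup\{\infty\}$ exactly when their angle satisfies $e^{i\theta}\in K$ \cite[Proposition 3.5]{martin}. The next lemma uses the corresponding condition on $\tan\theta$ for arbitrary rational circles.

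\begin{lemma}\label{lem:point}
Suppose a polyhedron has its vertices in $k^3$ and on an ellipsoid. Let $f_1,\dots,f_{12}$ be faces such that, for each $e=ij\in E$, the faces $f_i$ and $f_j$ share a vertex and have angle $\theta_e\in(0,\pi/2)$. Then $X(k)$ has a point at which $1-x_e^2=\sin^2\theta_e$ for all $e\in E$.
\end{lemma}

\begin{proof}
The quadrics through the vertices form a linear system defined over $k$, and being an ellipsoid is an open condition. So the vertices lie on an ellipsoid defined over $k$. This ellipsoid determines the same numbers $\sin^2\theta_e$ if the quadric is unique, and in general we always choose the ellipsoid to be defined over $k$ before measuring angles.

Its homogeneous equation is then a symmetric bilinear form $B$ over $k$ of signature $(3,1)$. The affine map to the unit sphere lifts to $\varphi\in\mathrm{GL}_4(\bR)$ with $\langle\varphi a,\varphi b\rangle=B(a,b)$, and so $(\det\varphi)^2=-\det B\in k$.

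The plane of $f_i$ is spanned by vertices, so it is $B$-orthogonal to some $m_i\in k^4$. Write $B_{ij}=B(m_i,m_j)$. With the right sign for $m_i$ we have $n_{f_i}=\varphi(m_i)/\sqrt{B_{ii}}$. These vectors and the numbers $s_e=\sin\theta_e$ give a point of $\widetilde S$. It remains to check that the functions (\ref{eq:gens}) take values in $k$ there.

This is clear for $x_{ij}^2$ and $x_{ij}x_{jl}x_{li}$. Also $\delta_{1234}x_{12}x_{34}\in k\det\varphi$. So it suffices to show $\tau_e\in k\det\varphi$. For $e=ij$ we have
$$\tau_e^2=\frac{B_{ii}B_{jj}-B_{ij}^2}{B_{ij}^2}\neq0.$$
The numerator is the determinant of $B$ on the span of $m_i$ and $m_j$. The orthogonal complement of that span contains an isotropic vector over $k$, given by the common vertex of $f_i$ and $f_j$. Its determinant is therefore $-1$ modulo squares in $k^\times$. Hence $\tau_e^2$ equals $-\det B$ modulo squares, as needed.
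\end{proof}

As in this proof, angles of a polyhedron with vertices in $k^3$ are measured on a circumscribed ellipsoid defined over $k$. This is harmless below, since Theorem \ref{thm:force} covers every inscribed realization.

\begin{theorem}\label{thm:dense}
If $X(k)$ is not Zariski dense in $X$, then there is an inscribable polyhedron that has no realization with vertices in $k^3$ lying on a common ellipsoid.
\end{theorem}

\begin{proof}
The closure of $X(k)$ has dimension at most $29$. So some nonzero polynomial $\Psi$ in the thirty functions $1-x_e^2$ vanishes on $X(k)$. Take the polyhedron that Theorem \ref{thm:force} attaches to $\Psi$, and suppose it has a realization with vertices in $k^3$ on an ellipsoid. Choose the ellipsoid to be defined over $k$ and map it to the unit sphere. The resulting inscribed realization has $\Psi((\sin^2\theta_e)_{e\in E})\neq0$ by Theorem \ref{thm:force}, and this contradicts Lemma \ref{lem:point}.
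\end{proof}

This is Theorem \ref{thm:intro3}. By Theorem \ref{thm:general}, the Bombieri--Lang conjecture supplies its hypothesis for every $k$, which proves Theorem \ref{thm:intro1}. The polyhedron is built from $\Psi$, so exhibiting one would require an explicit equation satisfied by $X(k)$.

Inscribed polyhedra are ideal hyperbolic polyhedra in the Klein model. Because all ellipsoids were allowed, one example works for every imaginary quadratic field at once.

\begin{corollary}
Assume the Bombieri--Lang conjecture. There is a convex ideal polyhedron in hyperbolic $3$-space such that, for every imaginary quadratic field $K$, no convex ideal polyhedron of the same combinatorial type has all of its vertices in $K\cup\{\infty\}$.
\end{corollary}

\begin{proof}
Let $K=\bQ(\sqrt{-d})$. Inverse stereographic projection, followed by a rescaling of the second coordinate, sends $x+y\sqrt{-d}$ to $(2x,2y,x^2+dy^2-1)/(x^2+dy^2+1)$ and $\infty$ to $(0,0,1)$. These are rational points of the ellipsoid $\xi^2+d\eta^2+\zeta^2=1$. Now apply Theorem \ref{thm:intro1} with $k=\bQ$.
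\end{proof}

\begin{thebibliography}{99}

\bibitem{apt} K.~A. Adiprasito, A.~Padrol, and L.~Theran. Universality theorems for inscribed polytopes and Delaunay triangulations. \emph{Discrete Comput. Geom.}, 54:412--431, 2015.

\bibitem{dehn} M.~Dehn. \"Uber die Starrheit konvexer Polyeder. \emph{Math. Ann.}, 77:466--473, 1916.

\bibitem{firsching} M.~Firsching. Realizability and inscribability for simplicial polytopes via nonlinear optimization. arXiv:1508.02531.

\bibitem{goucher} A.~P. Goucher. Infinitely many rational dodecahedra. \emph{Complex Projective 4-Space} (blog), June 2022.

\bibitem{jw} L.~C. Jeffrey and J.~Weitsman. Bohr--Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula. \emph{Comm. Math. Phys.}, 150:593--630, 1992.

\bibitem{km} M.~Kapovich and J.~J. Millson. The symplectic geometry of polygons in Euclidean space. \emph{J. Differential Geom.}, 44:479--513, 1996.

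\bibitem{lang} S.~Lang. Hyperbolic and Diophantine analysis. \emph{Bull. Amer. Math. Soc.}, 14:159--205, 1986.

\bibitem{martin} D.~E. Martin. A geometric study of circle packings and ideal class groups. arXiv:2202.10530.

\bibitem{padrol} A.~Padrol and G.~M. Ziegler. Six topics on inscribable polytopes. arXiv:1511.03458.

\bibitem{rivin} I.~Rivin. A characterization of ideal polyhedra in hyperbolic 3-space. \emph{Ann. of Math.}, 143:51--70, 1996.

\bibitem{shaffaf} J.~Shaffaf. A solution of the Erd\H{o}s--Ulam problem on rational distance sets assuming the Bombieri--Lang conjecture. arXiv:1501.00159.

\bibitem{steinitz} E.~Steinitz. \"Uber isoperimetrische Probleme bei konvexen Polyedern. \emph{J. Reine Angew. Math.}, 159:133--143, 1928.

\bibitem{tao} T.~Tao. The Erd\H{o}s--Ulam problem, varieties of general type, and the Bombieri--Lang conjecture. \emph{What's New} (blog), December 2014.

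\bibitem{thomassen} C.~Thomassen. A theorem on paths in planar graphs. \emph{J. Graph Theory}, 7:169--176, 1983.

\bibitem{rds} On rational distance sets in Euclidean space (Erd\H{o}s Problem 212). Preprint, arXiv:2612.20755, 2026.

\end{thebibliography}

\end{document}
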